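# A Chebotarev Density Theorem at Wild and Bad Primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** G, Wei and Yin proved that the $p$-adic densities of splitting types in a Galois cover satisfy a functional equation in the size of the residue field, provided that the quotients of the cover have simultaneous resolutions. We show that their conclusion fails without this proviso, and we find the equation that replaces it at wild primes and primes of bad reduction. It concerns the sum of the densities over all finite extensions of the ground field, weighted as in Serre's mass formula, and it specializes to their equation.

The proof needs only ordinary regular models, with no smoothness or equivariance. The result is therefore unconditional for all covers of curves and surfaces at every prime, and in every dimension once $p$ exceeds an explicit bound independent of the reduction. In dimension at most three we also recover the original equation, with no resolution hypothesis, in the limit of large ramification. The key tool is a mass formula for regular local rings.

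## 1. Introduction

Let $L$ be a finite extension of $\mathbb Q_p$ with ramification index $e$ and residue field of size $Q$, and choose $a,b\in\mathcal O_L$ at random. By Example 5.1, the polynomial $az^2+bz+a$ has a root in $L$ with the following probability.

| $p$ odd | $p=2$ |
|---|---|
| $\dfrac{Q^2+1}{2(Q+1)^2}$ | $\dfrac{Q^2+1}{2(Q^2+Q+1)}\left(1-\dfrac{Q^{1-3e}}{(Q+1)^2}\right)$ |

The first entry depends only on $Q$ and is invariant under $Q\to Q^{-1}$. The second has neither property. It is, however, invariant under $(Q,e)\to(Q^{-1},-e)$, and its limit as $e\to\infty$ is invariant under $Q\to Q^{-1}$. This paper shows that both observations are general.

Bhargava, Cremona, Fisher and Gajović [BCFG] conjectured the symmetry $Q\to Q^{-1}$ for the factorization densities of a general polynomial; see also [Ca]. G, Wei and Yin [GWY] proved the tame case, and a companion paper treats the wild case by a method special to polynomials [GWY, Remark 1.6]. The main theorem of [GWY] concerns general Galois covers. Like the functional equation of Denef and Meuser [DM], it requires a resolution with good reduction. Wood and Yasuda [WY] had found that similar dualities can fail when no such resolution exists.

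We recall that theorem. Fix a finite extension $K/\mathbb Q_p$ with ring of integers $\mathcal O$ and residue field $k=\mathbb F_q$. A splitting type in a $G$-cover is an *admissible pair* $\tau=(H,gH)$, recording an inertia group and a Frobenius coset. Write $\rho_\tau(L)$ for the measure of the $L$-points of the base having type $\tau$, and put $\tau^{-1}=(H,g^{-1}H)$.

**Theorem 1.1** ([GWY, Theorem 1.3]). *Let $f:X\to Y$ be a generically finite Galois map of smooth proper geometrically connected $\mathcal O$-varieties of relative dimension $d$, étale over a dense open subset of $Y_k$. Suppose that the relevant quotients of $X$ have equivariant resolutions, smooth over $\mathcal O$, on which the branch locus pulls back to a relative normal crossings divisor. Then $\rho_\tau(L)+\rho_{\tau^{-1}}(L)$ is a function $\rho(m)$ of the residue degree $m$ of $L/K$, and its natural extension to negative $m$ satisfies $\rho(-m)=q^{-md}\rho(m)$.*

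We call such resolutions *simultaneous*. Their existence is a good reduction condition, and it can fail even for curves.

### 1.1 Our main results

We allow any étale $G$-torsor $V\to U$ over a dense open $U\subset Y_K$, and make no assumption on the reduction of $V$ or of $Y$ (§2.1). Then $\rho_\tau(L)$ is not determined even by the ramification index $e(L)$ and the residue degree of $L/K$. For instance, a constant cover detects whether $L$ contains a given field. We therefore sum over $L$.

Let $s(L)=v_L(\mathfrak D_{L/K})-e(L)+1$, where $\mathfrak D$ is the different, and define
$$Z_\tau(T,m)=\sum_{L}q^{-m\,s(L)}\,\rho_\tau(L)\,T^{e(L)}.$$
The sum is over *all* finite extensions $L\subset\overline K$ of residue degree $m$, including the wild ones.

**Theorem 1.2** (Theorems 3.7 and 4.1). *Suppose that the unramified twists of the quotients of $V$ have regular models (Hypothesis 3.2). Then $Z_\tau(T,m)$ is a rational function of $T$, extends naturally to negative $m$, and satisfies*
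$$Z_\tau(T^{-1},-m)=q^{-md}\,Z_{\tau^{-1}}(T,m).\tag{1.1}$$
*The hypothesis holds in each of the following cases.*

*(a) $d\le2$, with $p$ and the cover arbitrary.*

*(b) $d\ge3$, $p\nmid|G|$, and there is a finite map $\lambda:Y\to\mathbb P^d_{\mathcal O}$ of degree less than $p$ such that $U\to\mathbb P^d_K$ is finite étale outside a hypersurface of degree $\delta$, where $p>(\delta+d+1)^{2^{d-3}}$.*

*(c) The hypothesis of Theorem 1.1 holds.*

In case (c) we have $Z_\tau+Z_{\tau^{-1}}=\rho(m)\,T/(1-T)^2$, so (1.1) gives back the equation of Theorem 1.1. The bound in (b) involves neither $K$ nor the coefficients of the hypersurface, whose reduction may be arbitrarily degenerate.

In general, the coefficient of $T^e$ in $Z_\tau$ is $e\,\overline\rho_\tau(e,m)$, where $\overline\rho_\tau(e,m)$ is the expected density over a random extension with invariants $e,m$ (§2.2). If we continue the coefficients to negative $e$ by their linear recurrence, (1.1) becomes
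$$\overline\rho_\tau(-e,-m)=q^{-md}\,\overline\rho_{\tau^{-1}}(e,m).$$
The one-variable equation survives on average and in the limit.

**Theorem 1.3** (Corollary 3.8 and Theorem 3.9). *Let $Y$ be smooth over $\mathcal O$.*

1. *Under Hypothesis 3.2, the mean value of $\overline\rho_\tau(e,m)$ over $e\geq 1$ exists and satisfies $\rho^{\rm av}_\tau(-m)=q^{-md}\rho^{\rm av}_{\tau^{-1}}(m)$.*
2. *For $f$ as in Theorem 1.1, with no resolution hypothesis, $\rho_\tau(L)$ tends to a limit $\rho_\tau^\infty(m)$ as $e(L)\to\infty$ with $m$ fixed. If $d\le3$, then $\rho^\infty_\tau(-m)=q^{-md}\rho^\infty_{\tau^{-1}}(m)$, at every prime $p$.*

For curves we determine exactly when no averaging is needed.

**Theorem 1.4** (Theorem 5.2). *For $d=1$, the conclusion of Theorem 1.1 holds for all $\tau$ if and only if $f_k$ is tamely ramified.*

The admissible pairs, twists and Möbius inversion below come from [GWY], and the use of Poincaré duality on closed strata goes back to [DM]. Series indexed by ramification were computed on normal crossings models in [DL, NS, BN], in residue characteristic zero or under tameness or log smoothness assumptions. Bittner [Bi] studied their duality in characteristic zero.

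We add two ingredients. Lemma 3.3 extends Serre's computation with Eisenstein polynomials [Se] to regular local rings of any dimension, and shows that wild extensions obey the tame formula on average. Theorem 3.6 removes the need for equivariant resolutions.

**Remark 1.5** (What remains open). Hypothesis 3.2 follows from the usual conjecture on resolution of excellent schemes in dimension $d+1$. We do not prove (1.1) without it for $d\ge3$ and small $p$. By the proofs of Corollary 3.8 and Theorem 3.9, doing so would show that the corresponding densities over $\mathbb F_q(\!(t)\!)$ are algebraic numbers in every dimension. As far as we know, this is open.

### 1.2 Organization of the paper

In §2 we fix normalizations and reduce the densities to volumes of twists. In §3, the core of the paper, we prove the mass formula and the functional equations. In §4 we construct regular models, and in §5 we treat curves.

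## 2. Preliminaries

### 2.1 Covers and $p$-adic integration

Let $\pi$ be a uniformizer of $K$. Let $K_m\subset\overline K$ be the unramified extension of degree $m$, with ring of integers $\mathcal O_m$ and residue field $k_m$. Unless stated otherwise, $Q=q^m$. For a local field $L$ with residue field $k_m$, we put $|x|=Q^{-v_L(x)}$. As in [GWY], we give the maximal ideal $\mathfrak m_L$ measure $1$.

Throughout, $Y$ is a proper flat $\mathcal O$-scheme whose generic fibre is smooth of pure dimension $d$, and $\mathcal L$ is a line bundle on $Y$ extending $\Omega^d_{Y_K}$. When $Y$ is smooth we take $\mathcal L=\Omega^d_{Y/\mathcal O}$. The absolute values of local generators of $\mathcal L$ define a measure $\mu_Y$ on $Y(L)=Y(\mathcal O_L)$.

For an $\mathcal O$-scheme and a $k_m$-point $x$ of it, $]x[_L$ denotes the set of $\mathcal O_L$-points reducing to $x$. On a smooth scheme this set has measure $1$. Subvarieties of positive codimension in the generic fibre have measure zero.

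A *cover* is an étale right $G$-torsor $V\to U$, with $G$ finite and $U\subset Y_K$ dense and open.

### 2.2 Random extensions

Give the set of Eisenstein polynomials $h\in\mathcal O_m[t]$ of degree $e$ its Haar probability measure. Write $\mathbb E_{e,m}$ for the expectation of a function of the field $L=K_m[t]/(h)$. Only finitely many isomorphism classes of $L$ occur.

Serre [Se] showed that the class of $L$ has probability $Q^{-s(L)}/|\mathrm{Aut}(L/K_m)|$. This class contains $e/|\mathrm{Aut}(L/K_m)|$ subfields of $\overline K$. Hence
$$Z_\tau(T,m)=\sum_{e\ge1}e\,\overline\rho_\tau(e,m)\,T^e,\qquad \overline\rho_\tau(e,m):=\mathbb E_{e,m}[\rho_\tau(L)].\tag{2.1}$$

### 2.3 Forms

We enlarge the class of functions used in [GWY], allowing a variable $T$ and the factors $Q^{-1}$ and $(Q-1)^{-1}$. Let $\mathcal A$ be the ring obtained from $\overline{\mathbb Q}[\mathsf Q^{\pm1},T]$ by inverting all $1-\mathsf Q^aT^b$ with $a\in\mathbb Z$, $b\ge0$ and $(a,b)\ne(0,0)$.

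**Definition 2.1.** A *form relative to $q$* is a function of $m\ge1$ given by a finite sum
$$m\mapsto\sum_iR_i(q^m,T)\,\alpha_i^m\in\overline{\mathbb Q}(T),$$
where $R_i\in\mathcal A$ and the $\alpha_i$ are Weil numbers relative to $q$. We extend it to $m<0$ by the same expression.

Forms are closed under sums, products and $T\partial_T$. The next lemma shows in particular that the extension is well defined.

**Lemma 2.2.** *If such an expression vanishes at all positive $m$ in a residue class, it vanishes at all nonzero $m$ in that class.*

*Proof.* Write $m=a+rn$ and clear denominators. Each coefficient of a power of $T$ becomes a sum $\sum c_i\beta_i^n$ with distinct nonzero $\beta_i$. It vanishes for large $n$, so all $c_i=0$ by the Vandermonde determinant. ∎

We use two standard facts about point counts.

* Let $C$ be a finite cyclic group and $c\in C$. For a $k$-scheme $S_0$ of finite type with a $C$-torsor, let $N_c(S_0,m)$ be the number of points of $S_0(k_m)$ with Frobenius $c$. Then $N_c(S_0,m)$ is a form. This follows from orthogonality of characters, the Grothendieck–Lefschetz formula and Deligne's theorem on weights.
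* If $E/k$ is smooth and proper of pure dimension $r$, the form $|E(k_m)|$ takes the value $q^{-mr}|E(k_m)|$ at $-m$. This is Poincaré duality.

### 2.4 Admissible pairs and Galois twists

An admissible pair is $\tau=(H,gH)$ with $H\subset G$ a subgroup normalized by $g$. We write $(H',g'H')\le(H,gH)$ if $H'\subset H$ and $g'\in gH$. Inversion preserves this order. It also preserves the stabilizer $G_\tau$ of $\tau$ under conjugation.

A geometric lift $\widetilde P$ of $P\in U(L)$ defines a homomorphism $\varphi:\mathrm{Gal}(L^{\rm sep}/L)\to G$ by $\gamma\widetilde P=\widetilde P\varphi(\gamma)$. The *type* of $\widetilde P$ is the pair formed by the images of the inertia group and the Frobenius coset. We let $\rho_\tau(L)$ be the $\mu_Y$-measure of the open set of $P$ having a lift of type $\tau$.

Given $\tau$, the cyclic group $C=\langle g,H\rangle/H$ acts on $W=V/H$. For $c\in C$ put
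$$W^c(L)=\{w\in W(L^{\rm ur}):\mathrm{Fr}_L\,w=wc\},\qquad \eta_{(H,c)}(L)=\int_{U(L)}\#\{w\in W^c(L)\text{ over }P\}\,d\mu_Y(P).$$

For a $C$-torsor $\xi$ over an $\mathcal O$-scheme $S$, the *twist* $W^\xi=(W\times_{\mathcal O}\xi)/C$ is finite étale over $U\times_{\mathcal O}S$. Suppose that $\xi$ has Frobenius $c$ at the reduction of $\sigma\in S(\mathcal O_L)$. Then the $L$-points of the fibre of $W^\xi$ at $\sigma$ form the set $W^c(L)$. Their volume for the pullback of $\mu_Y$ is $\eta_{(H,c)}(L)$.

The following is the incidence identity of [GWY, §3], in a different normalization.

**Lemma 2.3.** *There are rational numbers $\kappa(\tau',\tau)=\kappa(\tau'^{-1},\tau^{-1})$, depending only on the group data, such that*
$$\rho_\tau(L)=\sum_{\tau'\le\tau}\kappa(\tau',\tau)\,\eta_{\tau'}(L).$$

*Proof.* The class $\widetilde PH$ lies in $W^{gH}(L)$ exactly when $\widetilde P$ has type $\le\tau$. The group $G$ permutes the lifts of $P$ simply transitively and conjugates their types. So the number of lifts of type $\tau'$ is either $0$ or $|G_{\tau'}|$. Integrating gives
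$$|H|\,\eta_\tau=\sum_{\tau'\le\tau}|G_{\tau'}|\,\rho_{\tau'}.$$
Now apply Möbius inversion. The symmetry of $\kappa$ holds because inversion preserves the order, $|H|$ and $|G_\tau|$. ∎

The same definitions and proof apply over local fields of characteristic $p$.

### 2.5 Resolution in low dimension

**Theorem 2.4** (Cossart–Piltant; Cossart–Jannsen–Saito). *Let $\mathcal X$ be a reduced separated excellent noetherian scheme of dimension at most $3$, and $\mathcal X^\circ$ a dense open subset. There is a proper birational map $\mathcal W\to\mathcal X$, with $\mathcal W$ regular, and a strict normal crossings divisor $E\subset \mathcal W$ such that $\mathcal W\setminus E$ maps isomorphically onto a dense open subset of $\mathcal X^\circ$.*

Indeed, [CP, Theorem 1.1] gives a regular modification. Then [CJS, Corollary 0.4] turns any nowhere dense closed subset of it into a strict normal crossings divisor without changing the complement.

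## 3. On the palindromicity of densities summed over extensions

In this section and the next, $R$ denotes the local ring of a smooth $\mathcal O$-scheme at a generic point of its special fibre. It is an excellent discrete valuation ring with uniformizer $\pi$. The rings $\mathcal O_m$ are examples.

**Definition 3.1.** Let $\xi$ be a $C$-torsor over $R$. A *regular model* of $W^\xi$ is a regular scheme $\mathcal W$, proper over $Y_R$, with a strict normal crossings divisor $E$ such that $\mathcal W\setminus E$ is isomorphic over $Y_R$ to a dense open subset of $W^\xi$.

Thus $\mathcal W$ is flat over $R$, and $E$ contains the support of its special fibre. That fibre may be reducible and nonreduced, with multiplicities divisible by $p$.

**Hypothesis 3.2** (for $\tau$). For every $(H,gH)\le\tau$, every $R$, and every $\langle g,H\rangle/H$-torsor $\xi$ over $R$, the twist $(V/H)^\xi$ has a regular model.

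The hypotheses for $\tau$ and $\tau^{-1}$ coincide.

We begin with a local computation. Let $\mathcal W$ be a regular separated flat $\mathcal O$-scheme of finite type, with generic fibre of pure dimension $r$. That fibre is smooth, since $K$ has characteristic zero. The relative dualizing sheaf $\omega=\det\Omega^1_{\mathcal W/\mathcal O}$ is a line bundle extending $\Omega^r_{\mathcal W_K}$. It defines a measure $\mu_\omega$ on each $\mathcal W(\mathcal O_L)$.

**Lemma 3.3** (Mass formula). *Let $x\in\mathcal W(k_m)$. Let $x_0,\dots,x_r$ be a regular system of parameters of $\mathcal W_{\mathcal O_m}$ at $x$, and suppose that $\pi=u\prod x_i^{N_i}$ with $u$ a unit. For positive integers $a_0,\dots,a_r$ and $e=\sum N_ia_i$,*
$$\mathbb E_{e,m}\Big[\mu_\omega\{P\in\,]x[_L\ :\ v_L(x_i(P))=a_i\text{ for all }i\}\Big]=(Q-1)^r\,Q^{\,e-\sum a_i}.$$

*Proof.* The completed local ring $\widehat A$ at $x$ is a quotient of $\mathcal O_m[\![X_0,\dots,X_r]\!]$ by $X_i\mapsto x_i$. Lift $u$ to a unit $u(X)$ and set
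$$\Phi=\pi-u(X)\prod X_i^{N_i}.$$
The quotient by $\Phi$ is regular of dimension $r+1$ and surjects onto $\widehat A$, so it equals $\widehat A$. Thus $]x[_L$ is the zero set of $\Phi$ in $\mathfrak m_L^{r+1}$.

The module $\Omega^1\otimes\widehat A$ has generators $dX_i$ and the single relation $d\Phi$. It follows that $d\Phi$ does not vanish on the zero set, and that $\omega$ is generated by the Gelfand–Leray form $dX_0\wedge\dots\wedge dX_r/d\Phi$.

Let $\Delta_L=\{z\in L^{r+1}:v_L(z_i)=a_i\}$, and let $\mathrm{vol}$ be the Haar measure giving $\mathcal O_L^{r+1}$ mass $1$. By the implicit function theorem and compactness, the measure in the statement equals
$$Q^r\cdot Q^{e\ell}\,\mathrm{vol}\{z\in\Delta_L:\Phi(z)\in\pi^\ell\mathcal O_L\}\tag{3.1}$$
for all large $\ell$. The factor $Q^r$ comes from our normalization. There are finitely many $L$, so we may fix one $\ell\ge2$ that works for all of them.

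We now parametrize $\Delta_L$ independently of $L$. Let $\Gamma$ be the set of tuples $\gamma=(t^{a_i}g_i(t))_i$, where $g_i\in\mathcal O_m[t]$ has degree less than $e$ and unit constant term. Give $\Gamma$ its Haar probability measure. If $L=K_m[t]/(h)$ and $\varpi$ is the class of $t$, then $1,\varpi,\dots,\varpi^{e-1}$ is a basis of $\mathcal O_L$. Hence $\gamma\mapsto\gamma(\varpi)$ is a bijection $\Gamma\to\Delta_L$ preserving the normalized measures.

For $\gamma\in\Gamma$ we have $\Phi(\gamma(t))=\pi-t^e\varepsilon(t)$ with $\varepsilon\in\mathcal O_m[\![t]\!]^\times$. By Weierstrass preparation, this is a unit times a distinguished polynomial $h_\gamma$ of degree $e$. The constant term of $h_\gamma$ has valuation one, so $h_\gamma$ is Eisenstein. Since $h_\gamma(\varpi)=(h_\gamma-h)(\varpi)$ and $\deg(h_\gamma-h)<e$,
$$\Phi(\gamma(\varpi))\in\pi^\ell\mathcal O_L\iff h\equiv h_\gamma\pmod{\pi^\ell}.$$

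Eisenstein polynomials form a proportion $Q^{-e}(1-Q^{-1})$ of the monic polynomials of degree $e$. For fixed $\gamma$, the congruence therefore has probability $Q^{e-e\ell}/(1-Q^{-1})$. This does not depend on $\gamma$. By Fubini's theorem, the expectation of (3.1) is
$$Q^r\,\mathrm{vol}(\Delta_L)\,\frac{Q^e}{1-Q^{-1}}.$$
Substituting $\mathrm{vol}(\Delta_L)=(1-Q^{-1})^{r+1}Q^{-\sum a_i}$ finishes the proof. ∎

Now let $E=\sum_jE_j$ be a strict normal crossings divisor on $\mathcal W$ containing the support of the special fibre. Let $\mathcal M$ be a line bundle on $\mathcal W$ with a map $\mathcal M_K\to\Omega^r_{\mathcal W_K}$ that is an isomorphism off $E$. Its local generators define a measure $\mu_{\mathcal M}$. Write
$$\mathrm{div}(\pi)=\sum N_jE_j,\qquad\mathcal M=\omega\Big(-\sum b_jE_j\Big),$$
and put
$$z_j=Q^{N_j-b_j-1}T^{N_j},\qquad B_j=\frac{Qz_j-1}{1-z_j}.$$
If $N_j=0$ then $b_j\ge0$. So each $B_j$ comes from an element of $\mathcal A$. Direct substitution gives
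$$B_j(Q^{-1},T^{-1})=Q^{-1}B_j(Q,T).\tag{3.2}$$

**Corollary 3.4.** *For $x\in\mathcal W(k_m)$,*
$$\sum_{e\ge1}\mathbb E_{e,m}\big[\mu_{\mathcal M}(]x[_L)\big]\,T^e=\frac1{Q-1}\prod_{j:\,x\in E_j}(1+B_j).$$

*Proof.* Complete the local equations of the $E_j$ through $x$ to a regular system of parameters. Give the additional parameters the data $N_i=b_i=0$. Up to a null set, $]x[_L$ is the disjoint union of the sets in Lemma 3.3 with $\sum N_ia_i=e$. On each of them, $\mu_{\mathcal M}=Q^{-\sum b_ia_i}\mu_\omega$. The series is therefore
$$(Q-1)^r\sum_{a_0,\dots,a_r\ge1}\prod_iz_i^{a_i}=\frac1{Q-1}\prod_{i=0}^r\frac{(Q-1)z_i}{1-z_i}.$$
The factor belonging to $E_j$ is $1+B_j$. An additional parameter has $z_i=Q^{-1}$ and contributes $1$. ∎

For the next two theorems, assume Hypothesis 3.2 and fix $(H,gH)\le\tau$, with $W$ and $C$ as in §2.4. For $c\in C$ define
$$\Xi_c(T,m)=\sum_{e\ge1}e\,\mathbb E_{e,m}[\eta_{(H,c)}(L)]\,T^e.$$

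**Theorem 3.5.** *Fix $m\ge1$ and $c\in C$. Then $\Psi(T,n)=\Xi_{c^n}(T,mn)$ is a form in $n$ relative to $q^m$, and*
$$\Psi(T^{-1},-n)=q^{-mnd}\,\Psi(T,n).$$

*Proof.* Let $\xi$ be the $C$-torsor over $\mathcal O_m$ with Frobenius $c$, and let $(\mathcal W,E)$ be a regular model of $W^\xi$. We work over the base $\mathcal O_m$, put $Q=q^{mn}$, and let $\mathcal M$ be the pullback of $\mathcal L$.

Let $L/K_m$ have residue degree $n$. By properness, $\mathcal W(\mathcal O_L)$ agrees with $W^\xi(L)=W^{c^n}(L)$ up to null sets. Its $\mu_{\mathcal M}$-volume is thus $\eta_{(H,c^n)}(L)$. Sum Corollary 3.4 over $x$ and expand the products. With $E_I=\bigcap_{j\in I}E_j$ and $E_\emptyset=\mathcal W$, this gives
$$\Psi(T,n)=T\partial_T\Big(\frac1{Q-1}\sum_I|E_I(k_{mn})|\prod_{j\in I}B_j\Big).$$

If $N_j=0$ for all $j\in I$, the term indexed by $I$ does not involve $T$, so the derivative kills it. Hence $\Psi=T\partial_T\Theta$, where $\Theta$ is the expression in parentheses with the sum restricted to the remaining $I$.

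For these $I$, the scheme $E_I$ is regular and proper over the perfect field $k_m$. It is therefore smooth, and either empty or of pure dimension $d+1-|I|$. Poincaré duality and (3.2) give
$$\Theta(T^{-1},-n)=\frac{Q-1}{Q^{-1}-1}\,Q^{-(d+1)}\,\Theta(T,n)=-Q^{-d}\,\Theta(T,n).$$
Applying $T\partial_T$ turns the left side into $-\Psi(T^{-1},-n)$, which proves the claim. ∎

The strata whose reduction we cannot control are precisely those killed by the derivative. This is why regularity suffices.

A single twist sees only a cyclic subgroup of $C\times\mathbb Z$, and our models for different twists are unrelated. To obtain one expression valid for all $m$, we twist in families.

**Theorem 3.6.** *For each $c\in C$, the function $m\mapsto\Xi_c(T,m)$ is a form relative to $q$.*

*Proof.* We claim that $N_c(S_0,m)\,\Xi_c(T,m)$ is a form for every $k$-scheme $S_0$ of finite type with a $C$-torsor.

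The claim implies the theorem. Embed $C$ in some $\mathrm{GL}_N(k)$ and take the torsor $\mathrm{GL}_N\to S_0=\mathrm{GL}_N/C$. By Lang's theorem, $N_c(S_0,m)=|\mathrm{GL}_N(k_m)|/|C|$. This is the value of a unit of $\mathcal A$, so we may divide by it.

The function $N_c$ is additive in $S_0$. By noetherian induction, it suffices to prove the claim for some nonempty open subset of a reduced $S_0$. We may thus assume that $S_0$ is integral, affine and standard smooth. Lifting its equations gives a smooth affine $\mathcal O$-scheme $S$ with special fibre $S_0$. The torsor lifts to the henselization of $S$ along $S_0$, hence to an étale neighbourhood of $S_0$. So we may assume that $S$ is integral and carries a lift $\xi$ of the torsor.

Let $R$ be the local ring of $S$ at the generic point of $S_0$. Take a regular model of $W^{\xi}$ over $R$. After shrinking $S$ around that point, it spreads out to a proper map $\mathcal W\to Y\times S$ and a divisor $E$, with $\mathcal W\setminus E$ dense and open in $W^\xi$.

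By excellence, the locus where $\mathcal W$ is not regular or $E$ does not have strict normal crossings is closed. Its image in $S$ is closed and misses the generic point of $S_0$. Shrinking $S$ again, we may assume that this locus is empty. We require regularity only of the total space, not of its fibres over $S$.

Let $\mathcal M$ be the pullback of $\mathcal L\boxtimes\det\Omega^1_{S/\mathcal O}$. Let $y\in S_0(k_m)$ have Frobenius $c$, and let $L$ have residue field $k_m$. The set $]y[_L\subset S(\mathcal O_L)$ has measure $1$, and the fibre of $W^\xi$ at each of its points has volume $\eta_{(H,c)}(L)$. By Fubini's theorem and properness,
$$\eta_{(H,c)}(L)=\sum_{x\in\mathcal W(k_m),\ x\mapsto y}\mu_{\mathcal M}(]x[_L).$$

Let $E_I^\circ\subset\mathcal W_k$ be the locus lying on exactly the $E_j$ with $j\in I$, equipped with the pullback of the torsor. Summing over $y$ and using Corollary 3.4, we obtain
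$$N_c(S_0,m)\,\Xi_c(T,m)=T\partial_T\Big(\frac1{Q-1}\sum_IN_c(E_I^\circ,m)\prod_{j\in I}(1+B_j)\Big).$$
The right side is a form. ∎

**Theorem 3.7.** *Under Hypothesis 3.2, $Z_\tau$ is a form, and $Z_\tau(T^{-1},-m)=q^{-md}Z_{\tau^{-1}}(T,m)$.*

*Proof.* Fix $(H,gH)\le\tau$ and $m\ge1$, and put $c=gH$. Let $\Psi(T,n)=\Xi_{c^{-n}}(T,mn)$. By Theorems 3.5 and 3.6, both $\Psi(T,n)$ and $\Xi_c(T,mn)$ are forms in $n$ relative to $q^m$. They agree for positive $n\equiv-1\pmod{|C|}$, so by Lemma 2.2 they agree at $n=-1$. Therefore
$$\Xi_c(T^{-1},-m)=\Psi(T^{-1},-1)=q^{-md}\Psi(T,1)=q^{-md}\,\Xi_{c^{-1}}(T,m).$$
Multiply by $\kappa((H,gH),\tau)$ and sum over $(H,gH)\le\tau$. Lemma 2.3 and (2.1) give the theorem. ∎

**Corollary 3.8.** *Suppose also that $Y$ is smooth over $\mathcal O$. Then*
$$\rho^{\rm av}_\tau(m)=\lim_{N\to\infty}\frac1N\sum_{e\le N}\overline\rho_\tau(e,m)$$
*exists, is a form, and satisfies $\rho_\tau^{\rm av}(-m)=q^{-md}\rho^{\rm av}_{\tau^{-1}}(m)$.*

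*Proof.* Since $0\le\overline\rho_\tau(e,m)\le|Y(k_m)|$, the rational function $Z_\tau(T,m)$ is $O((1-|T|)^{-2})$ on the open unit disc. So it has no poles there, and its poles on the unit circle have order at most two. Partial fractions give
$$\overline\rho_\tau(e,m)=\sum_{|\zeta|=1}c_\zeta\zeta^e+o(1),$$
where the sum is finite. The mean value is $c_1$, the coefficient of $(1-T)^{-2}$ in the Laurent expansion of $Z_\tau$ at $T=1$.

Each element of $\mathcal A$ has a Laurent expansion in $1-T$ with coefficients in $\overline{\mathbb Q}[\mathsf Q^{\pm1},(1-\mathsf Q^a)^{-1}:a\ne0]$. This expansion commutes with setting $\mathsf Q=q^m$ for $m\neq0$. Thus every Laurent coefficient of $Z_\tau$ is a form. Those of order below $-2$ vanish for $m\ge1$, hence for all $m\ne0$. Now multiply (1.1) by $(1-T)^2$ and let $T\to1$. ∎

Call the cover *generically good* if $Y$ is smooth over $\mathcal O$ and $V\to U$ is the generic fibre of a $G$-torsor $\mathcal V\to\mathcal U$, where $\mathcal U\subset Y$ is open and $\mathcal U_k$ is dense in $Y_k$. Every map $f$ considered in [GWY] gives such a cover, whether or not it has simultaneous resolutions. Let $\rho^\infty_\tau(m)$ be the density of $\tau$ for $\mathcal V_k\to\mathcal U_k$ over the field $\Lambda=k_m(\!(t)\!)$.

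**Theorem 3.9.** *Let the cover be generically good.*

1. *As $L$ runs over the extensions of residue degree $m$ and $e(L)\to\infty$, we have $\rho_\tau(L)\to\rho_\tau^\infty(m)$.*
2. *If $d\le3$, or if Hypothesis 3.2 holds, then $\rho_\tau^\infty$ is a form and $\rho^\infty_\tau(-m)=q^{-md}\rho^\infty_{\tau^{-1}}(m)$.*

*Proof.* (1) By Lemma 2.3, it suffices to show that $\eta_\tau(L)\to\eta_\tau(\Lambda)$ for each $\tau=(H,gH)$. Twist $\mathcal V/H$ by the torsor over $\mathcal O_m$ with Frobenius $gH$. This gives a finite étale scheme over $\mathcal U_{\mathcal O_m}$, and both quantities are integrals of the number of rational points in its fibres. They are equal if $d=0$, so let $d\ge1$.

Fix $y\in Y(k_m)$, and let $A$ be the local ring of $Y_{\mathcal O_m}$ at $y$. Over $A_{(\pi)}$, the twist is a finite étale algebra. It is monogenic because the residue field of $A_{(\pi)}$ is infinite. Clearing denominators, we find a monic $\psi\in A[z]$ and an element $a\in A\setminus\pi A$, divisible by $\mathrm{disc}\,\psi$, such that the twist is given by $\psi=0$ over $A[1/a]$.

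Put $e=e(L)$ and choose a $k_m$-isomorphism $\mathcal O_L/\pi\cong k_m[t]/(t^e)$. It matches the classes of $]y[_L$ modulo $\pi$ with the classes of $]y[_\Lambda$ modulo $t^e$. All these classes have measure $Q^{-d(e-1)}$. On corresponding classes, $a$ and $\psi$ have the same reductions.

By Hensel's lemma, the roots of a monic integral polynomial with discriminant of valuation $\nu$ correspond bijectively to the classes modulo $\mathfrak m^{\nu+1}$ that contain a root modulo $\mathfrak m^{2\nu+1}$. So the two integrands agree on corresponding classes with $2v(a)<e$. The integrals over $]y[_L$ and $]y[_\Lambda$ therefore differ by at most
$$|G|\cdot\mu_Y\{P\in\,]y[_\Lambda\ :\ 2v(a(P))\ge e\}.$$
This tends to zero, since $a$ is nonzero modulo $\pi$.

(2) Under Hypothesis 3.2, part (1) gives $\rho^\infty_\tau=\rho^{\rm av}_\tau$, and Corollary 3.8 applies.

Suppose instead that $d\le3$. Theorem 2.4 gives a regular model, proper over $Y_F$, of every twist of $\mathcal V_k/H$ over a finitely generated field $F/k$. Write $F=k(S_0)$ with $S_0$ smooth. As in Theorem 3.6, after shrinking $S_0$ the model spreads out to a regular scheme $\mathcal W$, proper over $Y_k\times S_0$, with a strict normal crossings divisor $E$. Since $k$ is perfect, $\mathcal W$ and all the $E_I$ are smooth over $k$.

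Let $\sum b_jE_j$ be the Jacobian divisor of $\mathcal W\to Y_k\times S_0$. For $x\in\mathcal W(k_m)$, integration in local coordinates shows that $]x[_\Lambda$ has volume
$$\prod_{j:\,x\in E_j}\frac{Q-1}{Q^{b_j+1}-1}=\prod_{j:\,x\in E_j}(1+B_j)$$
for the pulled back measure, where $B_j$ is defined with $N_j=0$. Consequently
$$N_c(S_0,m)\,\eta_{(H,c)}(k_m(\!(t)\!))=\sum_IN_c(E_I^\circ,m)\prod_{j\in I}(1+B_j).$$
Noetherian induction and Lang's theorem show, as before, that $m\mapsto\eta_{(H,c)}(k_m(\!(t)\!))$ is a form.

For the twist over $F=k_m$ with Frobenius $c$, the same local formula, with $Q=q^{mn}$, gives
$$\eta_{(H,c^n)}(k_{mn}(\!(t)\!))=\sum_I|E_I(k_{mn})|\prod_{j\in I}B_j.$$
Here each nonempty $E_I$ is smooth and proper of dimension $d-|I|$. By Poincaré duality and (3.2), replacing $n$ by $-n$ multiplies this expression by $q^{-mnd}$. We now have the analogues of Theorems 3.5 and 3.6, and the proof of Theorem 3.7 applies with $T$ omitted. ∎

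## 4. On the existence of regular models

**Theorem 4.1.** *Hypothesis 3.2 holds in cases (a), (b) and (c) of Theorem 1.2.*

For (b), we run the projection argument of Abramovich–de Jong [AdJ] and Bogomolov–Pantev [BP] over $R$, starting the induction with Theorem 2.4. We need the following known results on a separated excellent noetherian log regular scheme $\mathcal S$. Such a scheme is normal. Its *interior* $\mathcal S^\circ$ is the dense open set where the log structure is trivial.

* **(L1)** The normalization of $\mathcal S$ in a finite étale cover of $\mathcal S^\circ$, tame at the generic points of the boundary, is log regular with that cover as its interior [Mo, Theorem B].
* **(L2)** The normalized blow-up of a fractional ideal generated by finitely many functions invertible on $\mathcal S^\circ$ is log regular with interior $\mathcal S^\circ$. It is a log blow-up [Ni, §§4–5].
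* **(L3)** There is a proper modification of $\mathcal S$, unchanged over $\mathcal S^\circ$, that is regular with strict normal crossings boundary. This is [Ni, Theorem 5.10], followed by blow-ups of boundary strata.
* **(L4)** A stable pointed curve over $\mathcal S$ that is smooth over $\mathcal S^\circ$ is log smooth [Ka], hence log regular. Its interior is the complement of the marked sections over $\mathcal S^\circ$.
* **(L5)** Suppose that a finite group of invertible order acts on $\mathcal S$, freely on $\mathcal S^\circ$. There is an equivariant projective modification, unchanged over $\mathcal S^\circ$, whose quotient, when it exists as a scheme, is log regular with interior the quotient of $\mathcal S^\circ$. This is Gabber's theorem [IT, Theorems 1.1 and 5.6.1].

**Lemma 4.2.** *Let $F=\mathrm{Frac}\,R$, and let $D\subset\mathbb P^d_F$ be a hypersurface of degree at most $\delta$, where $\delta\ge2$. Suppose that $d\le2$ or $p>\delta^{2^{d-3}}$. Then some proper log regular $R$-scheme has a dense open subset of $\mathbb P^d_F\setminus D$ as its interior.*

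*Proof.* For $d\le2$, apply Theorem 2.4 to $\mathbb P^d_R$. Let $d\ge3$. We may assume that $D$ is reduced of degree exactly $\delta$.

Project from an $F$-point outside $D$. In suitable coordinates on $\mathbb A^{d-1}\times\mathbb A^1$, the equation of $D$ is monic of degree $\delta$ in the last variable. Its discriminant is nonzero, because $F$ has characteristic zero. The discriminant and the hyperplane at infinity together define a hypersurface $D'\subset\mathbb P^{d-1}_F$ of degree at most $\delta^2$. Either $d-1=2$ or $p>(\delta^2)^{2^{d-4}}$, so induction gives a scheme $\mathcal S$ for $D'$.

The orderings of the roots form an $S_\delta$-torsor over $\mathcal S^\circ$. It is tame because $p>\delta$. By (L1), the normalization $\mathcal S'$ of $\mathcal S$ in this torsor is log regular.

Over the interior of $\mathcal S'$, the roots and $\infty$ are $\delta+1$ disjoint sections of $\mathbb P^1$. Their cross-ratios $\chi$ are invertible there. Apply (L2) to the product of all the fractional ideals $(1,\chi)$, which is $S_\delta$-invariant. After this, every $\chi$ extends to a morphism to $\mathbb P^1$. The cross-ratios embed $\overline M_{0,\delta+1}$ as a closed subscheme of a product of projective lines [GHP]. Hence the pointed line extends to a stable curve over $\mathcal S'$.

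By (L4), this curve is log regular. By uniqueness of the stable extension, $S_\delta$ acts on it, and the action is free on the interior. Apply (L5). The quotient exists because the modified curve is projective over each affine open of $\mathcal S$, on which $S_\delta$ acts trivially. The quotient is proper over $R$, with interior $(\mathcal S^\circ\times\mathbb A^1)\setminus D$. ∎

*Proof of Theorem 4.1.* In case (a), the normalization of $Y_R$ in $W^\xi$ has dimension at most $3$. Apply Theorem 2.4.

In case (b), add the coordinate hyperplanes to the given hypersurface. Lemma 4.2, with degree $\delta+d+1$, gives a log regular scheme $\mathcal S$. The ratios of the homogeneous coordinates are invertible on $\mathcal S^\circ$. By (L2), we may therefore assume that the inclusion $\mathcal S^\circ\subset\mathbb P^d_F$ extends to a morphism $\mathcal S\to\mathbb P^d_R$.

Over $\mathcal S^\circ$, the scheme $W^\xi$ is finite étale. After the finite étale base change $\xi\to\mathrm{Spec}\,R$ it becomes a base change of $W$, whose monodromy group is a subquotient of $G\wr S_{\deg\lambda}$. That group has order prime to $p$, so the cover is tame. By (L1), the normalization $\mathcal W$ of $\mathcal S$ in it is log regular. The rational map from $\mathcal W$ to $Y_R$ is a morphism, since $\mathcal W$ is normal and $Y_R$ is finite over $\mathbb P^d_R$. Now apply (L3).

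In case (c), twist the equivariant resolution of $X/H$ by $\xi$. (As in [GWY], these twists are understood to be schemes, which is automatic for projective resolutions.) The result is smooth over $R$. Its boundary and its special fibre together form a normal crossings divisor, which becomes strict after blowing up strata. ∎

## 5. Covers of curves

We first compute the table in the introduction.

**Example 5.1.** Let $f:\mathbb P^1\to\mathbb P^1$ be the map $z\mapsto z+z^{-1}$ over $\mathbb Z_p$. It is finite and Galois of degree two, and generically étale on the special fibre even for $p=2$. The point $-b/a$ is distributed according to $\mu_{\mathbb P^1}/(Q+1)$. So $az^2+bz+a$ has a root with probability $J/(2(Q+1))$, where $J=\int_{\mathbb P^1(L)}|\mathrm{Jac}\,f|$. The integrand is $|z^2-1|$ for $|z|=1$, and $1$ elsewhere.

For odd $p$, the points $\pm1$ lie in different residue discs. Since $\int_{\mathfrak m_L}|w|\,dw=1/(Q+1)$,
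$$J=Q-1+\frac2{Q+1}=\frac{Q^2+1}{Q+1}.$$
For $p=2$, they lie in the same disc, and $J=Q+\int_{\mathfrak m_L}|w|\,|w-2|\,dw$. Separating the ranges $v_L(w)<e$ and $v_L(w)\ge e$ gives
$$J=Q+(Q-1)\sum_{i=1}^{e-1}Q^{-3i}+Q^{-3e}\Big(Q-2+\frac2{Q+1}\Big)=\frac{(Q+1)(Q^2+1)}{Q^2+Q+1}\Big(1-\frac{Q^{1-3e}}{(Q+1)^2}\Big).$$
Thus the density depends on $e$, and it is not palindromic along the unramified extensions. Both assertions of Theorem 1.1 fail for this map.

The same failure of independence occurs for every wild cover of curves.

**Theorem 5.2.** *Let $f:X\to Y$ be a finite Galois map of smooth proper geometrically connected curves over $\mathcal O$, generically étale on the special fibre. The following are equivalent.*

1. *The map $f_k$ is tamely ramified.*
2. *All quotients $X/H$ have simultaneous resolutions.*
3. *The conclusion of Theorem 1.1 holds for all $\tau$.*
4. *The density $\rho_{\rm split}(L)$ of totally split points depends only on the residue degree of $L$.*

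*Proof.* Assume (1), and let $x$ be a geometric point of $X_k$. Its stabilizer $G_x$ has order prime to $p$. After an unramified extension, it therefore acts through a faithful character on a suitable formal coordinate $z$ of $X$ at $x$. The ramification locus near $x$ is empty or given by $z=0$, and $X/H$ has the formal coordinate $z^{|H\cap G_x|}$. So $X/H$ is its own simultaneous resolution, which proves (2).

Theorem 1.1 gives (2)⇒(3). The split type is its own inverse, so (3)⇒(4).

Assume (4). Choose $L$ over which all ramification points of $f_K$ are rational, and let $k_m$ be its residue field. For $x\in X(k_m)$, identify $]x[_L$ with $\mathfrak m_L$. Let $a_1,\dots,a_r$ be the distinct ramification points in this disc, with ramification indices $n_i+1$. By Weierstrass preparation, $|\mathrm{Jac}\,f|=\prod|z-a_i|^{n_i}$ on the disc, and $n_x=\sum n_i$ is the different exponent of $f_k$ at $x$. Hölder's inequality and translation invariance give
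$$\int_{\mathfrak m_L}\prod_i|z-a_i|^{n_i}\,dz\ \le\ \prod_i\Big(\int_{\mathfrak m_L}|z-a_i|^{n_x}dz\Big)^{n_i/n_x}=\int_{\mathfrak m_L}|z|^{n_x}\,dz.$$
The inequality is strict if $r\ge2$, because the functions $|z-a_i|$ are then not proportional.

Summed over $x$, the left side is $|G|\,\rho_{\rm split}(L)$ and the right side is $|G|\,\rho^\infty_{\rm split}(m)$. These are equal by (4) and Theorem 3.9(1). Hence $r\le1$ for every $x$.

At a ramified point $x$, the group $G_x$ must therefore fix $a_1$. So $|G_x|=n_1+1=n_x+1$. The different exponent at $x$ is thus one less than the ramification index, which means that $f_k$ is tame at $x$. ∎
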